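\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{coroll}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{rmk}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\pD}{\partial D}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the convergence rate of a collisionless gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Bernou's theorem on the polynomial $L^1$ decay of a collisionless gas in a bounded $C^2$ domain, with Maxwell boundary condition and variable wall temperature. One test function bounds the mass of the slow particles in terms of the earlier values of the $L^1$ norm, a Doeblin argument handles the other particles, and an induction on time concludes. No Lyapunov inequality, modified norm, interpolation or coupling is needed. The proof works in every dimension $n \geq 2$ and gives the optimal rate for each weight considered. For bounded data, it gives convergence to the steady state at the rate $t^{-n}$, with no logarithmic factor.
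\end{abstract}

\section*{Introduction}

\paragraph{Model.} Let $D \subset \RR^n$ be a bounded domain with inward unit normal $n_x$, and put $G = D \times \RR^n$ and $\partial_\pm G = \{(x,v) \in \pD \times \RR^n : \pm v \cdot n_x < 0\}$. We consider the problem
\begin{equation}\label{Problem}
\left\{
\begin{aligned}
\partial_t f + v \cdot \nabla_x f &= 0 && \text{in } (0,\infty) \times G,\\
\gamma_- f &= K \gamma_+ f && \text{on } (0,\infty) \times \partial_- G,\\
f|_{t=0} &= f_0 && \text{in } G,
\end{aligned}
\right.
\end{equation}
where $\gamma_\pm f$ are the traces of $f$ on $\partial_\pm G$. In terms of the reflection $\eta_x v = v - 2 (v \cdot n_x) n_x$ and of the flux
\[ j(t,x) = \int_{\{v \cdot n_x < 0\}} \gamma_+ f(t,x,v)\, |v \cdot n_x|\, dv, \]
the Maxwell boundary operator is
\[ K \gamma_+ f(t,x,v) = \alpha(x) M(x,v) j(t,x) + (1-\alpha(x))\, \gamma_+ f(t,x,\eta_x v). \]
Here $M(x,v) = c(x) e^{-|v|^2/(2\theta(x))}$ is normalized by $\int_{\{v \cdot n_x > 0\}} M(x,v) (v \cdot n_x)\, dv = 1$. We write $S_t f_0$ for the solution at time $t$.

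\paragraph{Physical motivations.} Problem \eqref{Problem} describes a gas so rarefied that its particles interact only with the wall. A particle arriving at $x$ is thermalized at temperature $\theta(x)$ with probability $\alpha(x)$, and otherwise bounces as on a mirror. Since slow particles stay away from the wall for a long time, the relaxation is only polynomial.

\paragraph{Known results.} The rate $t^{-n}$ was observed numerically by Tsuji, Aoki and Golse \cite{TAG10}. Under spherical symmetry, Aoki and Golse \cite{AG11} proved a bound of order $t^{-1}$, and Kuo, Liu and Tsai \cite{KLT13} reached $t^{-n}$; see \cite{KLT14,Kuo15} for variable temperature and for a specular component.

General $C^2$ domains were treated, with a logarithmic loss, in two papers. Bernou and Fournier \cite{BF22} use a coupling, at constant temperature. Bernou \cite{Ber20} allows the temperature to vary, and shows that two solutions with the same mass and with few slow particles approach each other almost like $t^{-n-1}$. This is the theorem that we reprove. The original proof adapts the subgeometric Harris theorem of Ca\~nizo and Mischler \cite{CM23}. It combines Lyapunov inequalities for three families of weights, a Doeblin--Harris condition with a controlled time, several modified norms and two interpolation theorems. Jin and Kim \cite{JK22} gave a more direct version, still with Lyapunov inequalities and modified norms, for isothermal diffuse reflection in a strictly convex domain. The method was extended to other models in \cite{Ber22,Ber23}. A different, Tauberian approach to diffuse boundary operators is due to Lods and Mokhtar-Kharroubi \cite{LM21}.

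\paragraph{Hypotheses and main result.} We assume that $n \geq 2$, that $D$ is open, connected, bounded and $C^2$, that $\theta$ is continuous and positive, and that $\alpha$ is measurable with $c_0 \leq \alpha \leq 1$ for some $c_0 \in (0,1)$. Let $L$ be the diameter of $D$, and let $\sigma(x,v) = \inf\{t > 0 : x + tv \in \pD\}$ on $G \cup \partial_- G$. We set $\langle f \rangle = \int_G f$ and $\|f\|_\omega = \|\omega f\|_{L^1}$. The weights of \cite{Ber20} are
\[ \omega_{n+1} = \langle x,v \rangle^{n+1} \ln(\langle x,v \rangle)^{-1.6}, \qquad m_n = \omega_{n+1}^{\frac{n}{n+1}}, \qquad \langle x,v \rangle = e^2 + \frac{L}{c_4 |v|} - \sigma(x,-v), \]
where $c_4 = 1 - (1-c_0)^{1/4} \in (0,1)$. Their exact form will not matter. We call a function $w : [1,\infty) \to (0,\infty)$ \emph{admissible} if
\begin{equation}\label{Adm}
w(a) \leq w(b) \leq (b/a)^{n+1} w(a) \qquad \text{whenever } 1 \leq a \leq b,
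\end{equation}
and we then put
\[ [f]_w = \int_G |f(x,v)|\, w\Big(1 + \frac{1}{|v|}\Big)\, dv\, dx. \]
Throughout, $C$ denotes a constant that depends only on $D$, $c_0$ and $\theta$.

\begin{thm}\label{ThmMain}
For every admissible $w$, all $f,g \in L^1(G)$ with $\langle f \rangle = \langle g \rangle$ and all $t \geq 0$,
\begin{equation}\label{MainGeneral}
\|S_t(f-g)\|_{L^1} \leq \frac{C}{w(1+t)}\, [f-g]_w.
\end{equation}
In particular,
\begin{equation}\label{MainOmega}
\|S_t(f-g)\|_{L^1} \leq \frac{C \ln(2+t)^{1.6}}{(1+t)^{n+1}}\, \|f-g\|_{\omega_{n+1}}.
\end{equation}
\end{thm}

The existence of the steady state and the convergence towards it follow quickly.

\begin{thm}\label{ThmEq}
There is exactly one $f_\infty \in L^1(G)$ such that $\langle f_\infty \rangle = 1$ and $S_t f_\infty = f_\infty$ for all $t \geq 0$. It is non-negative, and $\|f_\infty\|_{m_n} < \infty$.
\end{thm}

\begin{coroll}\label{CorMain}
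For all $f \in L^1(G)$ with $\langle f \rangle = 1$ and all $t \geq 0$,
\[ \|S_t f - f_\infty\|_{L^1} \leq \frac{C \ln(2+t)^{\frac{1.6 n}{n+1}}}{(1+t)^n}\, \|f - f_\infty\|_{m_n}. \]
If $f$ is bounded, then also $\|S_t f - f_\infty\|_{L^1} \leq C (\|f\|_{L^1} + \|f\|_{L^\infty}) (1+t)^{-n}$.
\end{coroll}

\begin{rmk}
Theorem 1 of \cite{Ber20} is \eqref{MainOmega} for $n \in \{2,3\}$, with $\ln(1+t)^{n+2}$ in place of $\ln(2+t)^{1.6}$. That factor vanishes at $t=0$, so the statement has to be read for $t$ bounded away from $0$, or with $\ln(2+t)$. In either form it follows from \eqref{MainOmega}. Likewise, Theorem \ref{ThmEq} and Corollary \ref{CorMain} contain the statements of \cite{Ber20} with the same numbers.
\end{rmk}

\begin{rmk}
The rate in \eqref{MainGeneral}, and hence in \eqref{MainOmega}, is optimal, by the slow-particle obstruction of \cite{AG11}. Suppose that $B(0,2\rho) \subset D$ with $\rho \leq 1$, and let $h$ have zero mean and support in $\{|x| < \rho,\ \rho/2 < (1+t)|v| < \rho\}$. No particle reaches the wall before time $t$, so $\|S_t h\|_{L^1} = \|h\|_{L^1}$, while $[h]_w \leq (3/\rho)^{n+1} w(1+t) \|h\|_{L^1}$.
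\end{rmk}

\paragraph{Proof strategy.} Let $\langle f \rangle = 0$ and $u_k = \|S_k f\|_{L^1}$ for integer $k$. Let $a_k$ be the part of $u_k$ carried by the speeds below $1/R$. We prove two inequalities:
\[ a_k \leq (\text{initial contribution}) + C \sum_{l<k} \frac{u_l}{(R+k-l)^{n+1}}, \qquad u_{k+T} \leq (1-\delta) u_k + 2\delta a_k. \]
The first says that the wall produces slow particles at a rate controlled by the norm that we are estimating. The second is Doeblin's argument. In it, the gain and the error carry the same factor $\delta$, so it suffices that the kernel in the first inequality have small total mass. We therefore fix one large $R$, and need no information on how $T$ and $\delta$ depend on it.

The new step is to close the estimate by the first inequality, instead of propagating weighted norms. The other ingredients have precedents. The second inequality is used in \cite{Ber20}, and in \cite{JK22}, where the error is called the unreachable defect. Our proof of it condenses that of \cite{Ber20}, with the same change of variables (see \cite{EGKM13}) and the same use of lower semicontinuity. The flux bound \eqref{Flux} and the idea of absorbing specular reflections by a weight that varies little across $D$ also appear in \cite{Ber20}. The final induction is of the kind used for defective renewal equations with heavy tails, see \cite{FKZ13}. We prove all these steps, taking for granted only the classical theory of free transport with prescribed inflow, and Sard's theorem.

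\paragraph{Plan of the paper.} Section \ref{SecSetting} constructs the semigroup and bounds the flux. Sections \ref{SecSlow} and \ref{SecDoeblin} establish the two inequalities, and Section \ref{SecProof} deduces the results.

\section{Setting and first properties}\label{SecSetting}

\subsection{Notation and Green's formula}

We place the origin in $D$, so that $|x| \leq L$ on $\bar D$. Let $d\zeta$ be the surface measure on $\pD$, and $d\mu = |v \cdot n_x|\, dv\, d\zeta(x)$. A function on $(0,\infty) \times \partial_\pm G$ is called \emph{locally integrable} if it is integrable for $ds\, d\mu$ over every bounded time interval.

We recall the classical facts on prescribed inflow, see \cite[Chapter 9]{CIP94} and \cite{Mis00}. For $f_0 \in L^1(G)$ and $b$ locally integrable, the free-transport equation with $f(0) = f_0$ and $\gamma_- f = b$ has the unique solution
\begin{equation}\label{Char}
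f(t,x,v) = f_0(x-tv,v) \one_{\{t<\tau\}} + b(t-\tau,x-\tau v,v) \one_{\{t \geq \tau\}}, \qquad \tau = \sigma(x,-v).
\end{equation}
The same formula gives $\gamma_+ f$, which is locally integrable. If $\phi$ is bounded, $C^1$ in $(s,x)$ and solves $\partial_s \phi + v \cdot \nabla_x \phi = 0$ on $[0,t] \times \bar D \times \RR^n$, Green's formula reads
\begin{equation}\label{Green}
\int_G f(t) \phi(t) + \int_0^t \!\! \int_{\partial_+ G} (\gamma_+ f) \phi\, d\mu\, ds = \int_G f_0 \phi(0) + \int_0^t \!\! \int_{\partial_- G} (\gamma_- f) \phi\, d\mu\, ds.
\end{equation}
It also holds for $|f|$, which by \eqref{Char} is the solution with data $(|f_0|,|b|)$.

For non-negative data, we have
\begin{equation}\label{InOut}
\int_0^t \!\! \int_{\partial_- G} b\, \one_{\{\sigma > t\}}\, d\mu\, ds \leq \|f(t)\|_{L^1}, \qquad \int_G f_0 \one_{\{\sigma \leq t\}} \leq \int_0^t \!\! \int_{\pD} j\, d\zeta\, ds.
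\end{equation}
Indeed, apply \eqref{Green} with $\phi = 1$ to the solutions with data $(0, b \one_{\{\sigma > t\}})$ and $(f_0 \one_{\{\sigma \leq t\}}, 0)$. Both are at most $f$, the first has no outflow before time $t$, and the second vanishes at time $t$.

\subsection{Positivity, mass conservation and flux}

The well-posedness of \eqref{Problem} is known \cite{AC93}. We include the usual construction because it gives the flux bound at no extra cost.

\begin{lemma}\label{LemBasic}
For $f_0 \in L^1(G)$, problem \eqref{Problem} has a unique solution with locally integrable traces. The semigroup $(S_t)_{t \geq 0}$ preserves positivity and mass, and does not increase the $L^1$ norm. Moreover, for all $t \geq 0$,
\begin{equation}\label{Flux}
\int_t^{t+1} \!\! \int_{\pD} |j|\, d\zeta\, ds \leq C \|S_t f_0\|_{L^1}.
\end{equation}
\end{lemma}

\begin{proof}
The operator $K$ is positive and preserves the integral with respect to $\mu$. Thus \eqref{Green} with $\phi = 1$, applied to $f$ and to $|f|$, gives mass conservation and the bound on the norm, hence uniqueness. For the rest we may assume $f_0 \geq 0$, by linearity.

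Let $f^0 = 0$, let $f^{i+1}$ be given by \eqref{Char} with $b = K \gamma_+ f^i$, and let $j^i$ be the flux of $f^i$. These functions and their traces increase with $i$. In particular $j^i \leq j^{i+1}$, so \eqref{Green} gives $\|f^{i+1}(t)\|_{L^1} \leq \|f_0\|_{L^1}$. As $b \geq c_0 M j^i$, the first inequality in \eqref{InOut} yields
\[ c_0\, p(t) \int_0^t \!\! \int_{\pD} j^i\, d\zeta\, ds \leq \|f_0\|_{L^1}, \qquad p(t) = \inf_{x \in \pD} \int_{\{v \cdot n_x > 0,\ \sigma(x,v) > t\}} M(x,v) (v \cdot n_x)\, dv. \]
Since $D$ is $C^2$, there is $\rho > 0$ such that $B(x + \rho n_x, \rho) \subset D$ for all $x \in \pD$. Hence $\sigma(x,v) > t$ when $|tv - \rho n_x| < \rho$, and $p(t) > 0$ for every $t>0$. By monotone convergence, $f^i$ tends to a solution of \eqref{Problem} that obeys the same bound. This proves \eqref{Flux} at $t = 0$, and the semigroup property gives it for all $t$.
\end{proof}

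\section{Mass of the slow particles}\label{SecSlow}

Define $\kappa > 0$ by $e^{-2\kappa L} = 1 - c_0$, and set
\[ N_R(f) = \int_G |f|\, \one_{\{|v| < 1/R\}}. \]

\begin{lemma}\label{LemSlow}
There is a constant $C_1 = C_1(D,c_0,\theta)$ such that, for all $R \geq 1$, all integers $k \geq 0$ and all $f_0 \in L^1(G)$,
\[ N_R(S_k f_0) \leq C_1 N_R\big(e^{-\kappa (R+k)|v|} f_0\big) + C_1 \sum_{l=0}^{k-1} \frac{\|S_l f_0\|_{L^1}}{(R+k-l)^{n+1}}. \]
\end{lemma}

\begin{proof}
We apply \eqref{Green} on $[0,k]$ to $|f|$, where $f(s) = S_s f_0$, with
\[ \phi(s,x,v) = \one_{\{0<|v| < 1/R\}} \exp\Big( -\kappa (k-s)|v| - \kappa\, \frac{x \cdot v}{|v|} \Big). \]
This function solves the free-transport equation. Since $|\eta_x v| = |v|$ and $|x| \leq L$, on the boundary we have
\[ (1-\alpha(x))\, \phi(s,x,\eta_x v) \leq (1-c_0) e^{2\kappa L} \phi(s,x,v) = \phi(s,x,v). \]
Now $|\gamma_- f|(v) \leq M |j| + (1-\alpha) |\gamma_+ f|(\eta_x v)$. After the substitution $v \mapsto \eta_x v$, the contribution of the last term is therefore absorbed by the outflow on the left of \eqref{Green}. What remains is
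\[ \int_G |f(k)|\, \phi(k) \leq \int_G |f_0|\, \phi(0) + \int_0^k \!\! \int_{\pD} |j(s,x)| \int_{\RR^n} M \phi\, |v|\, dv\, d\zeta(x)\, ds. \]
The left-hand side is at least $e^{-\kappa L} N_R(S_k f_0)$. If $l \leq s \leq l+1$ and $|v| < 1/R$, then $(R+s-l)|v| \leq 2$, so
\[ \phi(s,x,v) \leq C\, \one_{\{|v| < 1/R\}}\, e^{-\kappa (R+k-l)|v|}. \]
With $s = l = 0$, this bounds the initial term. For $s \in [l,l+1]$, as $M$ is bounded, it gives by scaling
\[ \int_{\RR^n} M \phi\, |v|\, dv \leq C \int_{\RR^n} |v|\, e^{-\kappa (R+k-l)|v|}\, dv \leq \frac{C}{(R+k-l)^{n+1}}. \]
It remains to use \eqref{Flux} on each interval $[l,l+1]$.
\end{proof}

\section{Doeblin--Harris condition}\label{SecDoeblin}

For $x,y \in \pD$, we write $x \leftrightarrow y$ if the open segment $]x,y[$ lies in $D$ and both $n_x \cdot (y-x)$ and $n_y \cdot (x-y)$ are positive. The next lemma is essentially due to Evans \cite{Eva01}; see also \cite{BF22}.

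\begin{lemma}\label{LemChain}
The set $\{(x,y) : x \leftrightarrow y\}$ is open in $(\pD)^2$. Any two points $x,y \in \pD$ are joined by a chain $x = z_0 \leftrightarrow z_1 \leftrightarrow \dots \leftrightarrow z_i = y$ of some length $i \geq 1$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Suppose that $x \leftrightarrow y$ and that $(x_i,y_i) \to (x,y)$ with $x_i \not\leftrightarrow y_i$. For large $i$ the two scalar products are positive, so $]x_i,y_i[$ contains a point $z_i \in \pD$. A subsequence of $(z_i)$ converges to a point of $[x,y] \cap \pD$, say to $x$. The chords $[x_i,z_i]$ then shrink to $x$, so their limiting direction $y-x$ is tangent to $\pD$ at $x$. This contradiction proves openness.

\textbf{Step 2.} Fix $x \in \pD$. The map $y \mapsto (y-x)/|y-x|$, from $\pD \setminus \{x\}$ to the unit sphere, is critical exactly where $n_y \cdot (x-y) = 0$. By Sard's theorem it has a regular value $e$ with $e \cdot n_x > 0$, and then $x \leftrightarrow x + \sigma(x,e) e$. Being joined by a chain is therefore an equivalence relation on $\pD$, and its classes are open by Step 1.

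\textbf{Step 3.} Suppose that a class $E$ has a non-empty complement $F$ in $\pD$. Both sets are compact. Since $\bar D$ is connected, some $z \in \bar D$ is at the same distance $\rho$ from $E$ and from $F$, and necessarily $z \in D$. The open ball $B(z,\rho)$ lies in $D$ and is tangent to $\pD$ at points $x \in E$ and $y \in F$. Its chord $]x,y[$ lies in $D$ and is transverse to the sphere at both ends. Thus $x \leftrightarrow y$, a contradiction.
\end{proof}

\begin{lemma}\label{LemDoeblin}
For each $R \geq 1$, there are an integer $T \geq 1$ and $\delta \in (0,1]$, depending only on $R$, $D$, $c_0$ and $\theta$, such that every $h \in L^1(G)$ with $\langle h \rangle = 0$ satisfies
\[ \|S_T h\|_{L^1} \leq (1-\delta) \|h\|_{L^1} + 2\delta N_R(h). \]
\end{lemma}

\begin{proof}
\textbf{Step 1.} Consider first a solution with $f_0 \geq 0$. If $x \leftrightarrow y$, $0 < \tau < t$ and $v = (x-y)/\tau$, then \eqref{Char} and the boundary condition give, almost everywhere,
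\[ \gamma_+ f(t,x,v) = \gamma_- f(t-\tau,y,v) \geq c_0 M(y,v)\, j(t-\tau,y). \]
For fixed $x$, the map $(\tau,y) \mapsto v$ is injective on this set, and $dv = \tau^{-n-1} |n_y \cdot (x-y)|\, d\tau\, d\zeta(y)$. Integrating against $|v \cdot n_x|\, dv$, we find
\begin{equation}\label{Renewal}
j(t,x) \geq \int_0^t \!\! \int_{\pD} Q(t-s,x,y)\, j(s,y)\, d\zeta(y)\, ds,
\end{equation}
where
\[ Q(\tau,x,y) = c_0\, M\Big(y,\frac{x-y}{\tau}\Big) \frac{|n_x \cdot (x-y)|\, |n_y \cdot (x-y)|}{\tau^{n+2}}\, \one_{\{\tau > 0,\ x \leftrightarrow y\}}. \]

\textbf{Step 2.} Set $Q_1 = Q$ and
\[ Q_{i+1}(\tau,x,y) = \int_{\RR} \int_{\pD} Q(\tau-s,x,z)\, Q_i(s,z,y)\, d\zeta(z)\, ds \in [0,\infty]. \]
By iteration, \eqref{Renewal} holds with each $Q_i$ in place of $Q$, hence also with $\bar Q = \sum_{i \geq 1} 2^{-i} Q_i$.

By Lemma \ref{LemChain}, $Q$ is continuous and positive on an open set and vanishes elsewhere, so it is lower semicontinuous. By Fatou's lemma, so are the $Q_i$ and $\bar Q$. Moreover $Q_i(\tau,x,y) > 0$ if $\tau > 0$ and a chain of length $i$ joins $x$ to $y$. This follows by induction, since the integrand above is then positive at $(s,z) = (\tau/2,z_1)$, and hence nearby. Using Lemma \ref{LemChain} again, we get $\bar Q > 0$ on $(0,\infty) \times (\pD)^2$.

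\textbf{Step 3.} Fix an integer $T \geq LR + 2$. By compactness, $\bar Q \geq c$ on $[1,T] \times (\pD)^2$ for some $c > 0$. Since $\sigma \leq LR$ when $|v| \geq 1/R$, the second inequality in \eqref{InOut} gives, for almost all $(t,x) \in (T-1,T) \times \pD$,
\[ j(t,x) \geq c \int_0^{LR} \!\! \int_{\pD} j\, d\zeta\, ds \geq c \big( \langle f_0 \rangle - N_R(f_0) \big). \]
Using \eqref{Char} and the boundary condition once more, we obtain
\begin{equation}\label{Minor}
S_T f_0 \geq \big( \langle f_0 \rangle - N_R(f_0) \big)\, \nu, \qquad \nu(x,v) = c\, c_0\, M\big(x - \sigma(x,-v) v, v\big) \one_{\{\sigma(x,-v) < 1\}}.
\end{equation}
Let $\delta = \langle \nu \rangle$. Then $\delta > 0$ because $\nu > 0$ for $|v| > L$, and $\delta \leq 1$ by mass conservation.

\textbf{Step 4.} The positive and negative parts $h_\pm$ of $h$ both have mass $\frac12 \|h\|_{L^1}$. So \eqref{Minor} gives $S_T h_\pm \geq \beta \nu$ with $\beta = \frac12 \|h\|_{L^1} - N_R(h)$. Whatever the sign of $\beta$, it follows that
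\[ |S_T h| \leq (S_T h_+ - \beta \nu) + (S_T h_- - \beta \nu). \]
Integration yields $\|S_T h\|_{L^1} \leq \|h\|_{L^1} - 2\beta\delta$, as claimed.
\end{proof}

\section{Proof of Theorem \ref{ThmMain}, Theorem \ref{ThmEq} and Corollary \ref{CorMain}}\label{SecProof}

\subsection{Proof of Theorem \ref{ThmMain}}

By linearity we may take $g = 0$ and $\langle f \rangle = 0$, with $[f]_w < \infty$. Set $u_k = \|S_k f\|_{L^1}$.

\medskip

\textbf{Step 1.} We choose the constants. With $C_1$ from Lemma \ref{LemSlow}, fix $R \geq 2$ so large that
\begin{equation}\label{ChoiceR}
2^{n+1} C_1 \sum_{l \geq 0} (R+l)^{-n-1} \leq \frac18.
\end{equation}
Take $T$ and $\delta$ from Lemma \ref{LemDoeblin}, and an integer $k_0 \geq 1$ such that $(1 + T/k_0)^{n+1} (1 - \delta/2) \leq 1$. Let $C_2 = \sup_{z \geq 0} \max(1,z)^{n+1} e^{-\kappa z}$. None of these numbers depends on $w$ or $f$. We claim that, for all integers $k \geq 0$,
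\begin{equation}\label{Claim}
u_k \leq \frac{A}{w(R+k)}, \qquad \text{where } A = \max\big(8 C_1 C_2,\ (R+k_0+T)^{n+1}\big)\, [f]_w.
\end{equation}
This holds for $k < k_0 + T$, because $u_k \leq u_0 \leq [f]_w / w(1)$ and $w(R+k) \leq (R+k)^{n+1} w(1)$.

\medskip

\textbf{Step 2.} Let $k \geq k_0$. We assume \eqref{Claim} for all indices up to $k$ and prove it for $k+T$. By \eqref{Adm}, $w(R+k) \leq \max(1,(R+k)|v|)^{n+1}\, w(1+1/|v|)$, and therefore
\[ w(R+k)\, N_R\big(e^{-\kappa (R+k)|v|} f\big) \leq C_2 [f]_w. \]
For $0 \leq l < k$, the induction hypothesis and \eqref{Adm} give
\[ \frac{w(R+k)\, u_l}{(R+k-l)^{n+1}} \leq A \Big( \frac{R+k}{(R+l)(R+k-l)} \Big)^{n+1} \leq A \Big( \frac{1}{R+l} + \frac{1}{R+k-l} \Big)^{n+1}. \]
We insert these bounds into Lemma \ref{LemSlow}. With $(a+b)^{n+1} \leq 2^n (a^{n+1} + b^{n+1})$ and \eqref{ChoiceR}, we get
\[ w(R+k)\, N_R(S_k f) \leq \frac{A}{8} + \frac{A}{8}. \]
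Lemma \ref{LemDoeblin}, applied to $h = S_k f$, now yields
\[ u_{k+T} \leq (1-\delta) u_k + 2\delta N_R(S_k f) \leq \frac{(1-\delta/2) A}{w(R+k)} \leq \frac{A}{w(R+k+T)}, \]
where the last inequality uses \eqref{Adm} and the choice of $k_0$. This proves \eqref{Claim}. For $k \leq t < k+1$ we have $\|S_t f\|_{L^1} \leq u_k$ and $1 + t \leq R + k$, and \eqref{MainGeneral} follows.

\medskip

\textbf{Step 3.} The function $w_*(r) = r^{n+1} (2 + \ln r)^{-1.6}$ is admissible, as $0 \leq r w_*'(r)/w_*(r) \leq n+1$. Since $0 \leq \sigma(x,-v) \leq L/|v|$ and $c_4 < 1$, the quantity $\langle x,v \rangle \geq e^2$ lies between two positive multiples of $1 + 1/|v|$. Hence
\begin{equation}\label{Compare}
C^{-1} \omega_{n+1}(x,v) \leq w_*(1 + 1/|v|) \leq C \omega_{n+1}(x,v),
\end{equation}
and \eqref{MainOmega} is the case $w = w_*$ of \eqref{MainGeneral}. \qed

\subsection{Proof of Theorem \ref{ThmEq} and Corollary \ref{CorMain}}

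Splitting $\{|v| < 1\}$ into dyadic shells, we have for every admissible $w$
\begin{equation}\label{Dyadic}
[h]_w \leq w(2) \|h\|_{L^1} + \sum_{i \geq 0} w(2^{i+2})\, N_{2^i}(h).
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmEq}]
\textbf{Step 1: Uniqueness.} Among the integrable functions of zero mean, those that vanish near $v = 0$ are dense. As $S_t$ is a contraction, Theorem \ref{ThmMain} shows that $S_t h \to 0$ in $L^1$ whenever $\langle h \rangle = 0$. In particular, a fixed point of $S_1$ with zero mean is zero.

\textbf{Step 2: Existence.} Take $g \geq 0$ of mass $1$, vanishing for $|v| < 1$. By Lemma \ref{LemSlow},
\begin{equation}\label{SlowG}
N_R(S_k g) \leq C_1 \sum_{l=1}^{k} (R+l)^{-n-1}, \qquad R \geq 1.
\end{equation}
The case $k = 1$ and \eqref{Dyadic} give $[S_1 g - g]_w < \infty$ for $w(r) = r^2$. By Theorem \ref{ThmMain}, $\|S_{k+1} g - S_k g\|_{L^1} = O(k^{-2})$. So $S_k g$ converges in $L^1$ to a fixed point $f_\infty \geq 0$ of $S_1$, with mass $1$. For every $t$, the function $S_t f_\infty - f_\infty$ is a fixed point of $S_1$ with zero mean, and vanishes by Step 1. Letting $k \to \infty$ in \eqref{SlowG}, we get
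\begin{equation}\label{SlowEq}
N_R(f_\infty) \leq C R^{-n}, \qquad R \geq 1.
\end{equation}
By \eqref{Compare} and \eqref{Dyadic}, $\|f_\infty\|_{m_n} \leq C \sum_{i \geq 1} i^{-1.6 n/(n+1)}$, which is finite for $n \geq 2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorMain}]
The first bound is \eqref{MainGeneral} with $g = f_\infty$ and $w = w_*^{n/(n+1)}$, in view of \eqref{Compare}. For the second, let $B = \|f\|_{L^1} + \|f\|_{L^\infty} \geq 1$, so that $N_R(f - f_\infty) \leq C B R^{-n}$ by \eqref{SlowEq}. The constant in \eqref{MainGeneral} does not depend on $w$, so we may fix $t$ and take $w(r) = \min(r,1+t)^{n+1}$. Then $w(1+t) = (1+t)^{n+1}$, while \eqref{Dyadic} gives
\[ [f - f_\infty]_w \leq C B + C B \sum_{i \geq 0} 2^{-in} \min(2^{i+2},1+t)^{n+1} \leq C B (1+t). \qedhere \]
\end{proof}

\begin{thebibliography}{EGKM13}
\bibitem[AC93]{AC93}
L.~Arkeryd and C.~Cercignani.
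\newblock A global existence theorem for the initial-boundary-value problem for the Boltzmann equation when the boundaries are not isothermal.
\newblock {\em Arch. Rational Mech. Anal.}, 125:271--287, 1993.
\end{thebibliography}

\end{document}
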